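\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Cohomologically minimal right-angled Artin groups]{One construction for the minimum $b_2$ problem on Hildum's families of right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $h(G)$ be the least second Betti number of a closed, oriented 4-manifold with fundamental group $G$. Hildum showed that $h(G)$ equals a lower bound coming from mod 2 cohomology for six infinite families of right-angled Artin groups. We give a short proof for all six families from a single construction, in which 4-tori are fiber summed along a forest. The proof uses no surgery on 2-spheres and no computation of radicals. It also removes the thickness hypothesis from one of the families.
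\end{abstract}

\maketitle

\section{Introduction}

Every finitely presented group $G$ is the fundamental group of some closed, oriented topological 4-manifold. The \emph{minimum $b_2$ problem} asks for the least second Betti number $h(G)$ of such a manifold. Hausmann and Weinberger \cite{HW} introduced the problem in terms of the Euler characteristic. It was solved by Kotschick \cite{Kot} for surface groups, by Kirk and Livingston \cite{KL} for free abelian groups, and by Hildum \cite{Hil} for several families of right-angled Artin groups, or RAAGs. The RAAG of a finite simple graph $\Gamma$ is generated by the vertices of $\Gamma$, subject to the relations that adjacent vertices commute.

Hildum's starting point is a lower bound. Let $m_2(G)$ be the largest rank of the form
\begin{equation}\label{form}
(x,y)\longmapsto \langle x\cup y,\alpha\rangle \qquad\text{on } H^2(G;\Z_2)
\end{equation}
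as $\alpha$ ranges over $H_4(G;\Z_2)$, and write $\beta(G)=2b_2(G)-m_2(G)$.

\begin{prop}[Hildum]\label{lower}
Every finitely presented group $G$ satisfies $\beta(G)\le h(G)$.
\end{prop}

She calls $G$ \emph{cohomologically minimal} if equality holds, and conjectures that every RAAG has this property. Her main results, the six theorems of \cite[Section 6]{Hil}, are contained in the following statement.

\begin{theorem}\label{main}
A RAAG $G$ is cohomologically minimal if its graph is of one of the following kinds.
\begin{enumerate}
\item[(a)] The sides and diagonals of a finite set of unit squares of the lattice $\Z^2$. This is the \emph{Grid} family.
\item[(b)] The sides of a finite set of unit triangles of the triangular lattice, together with the long diagonal of each rhombus formed by two of these triangles. This includes the \emph{Hex} family. It also includes the \emph{String} family, where there are $k+1\ge3$ consecutive triangles in one strip; in that case $k=b_4(G)$, and $h(G)$ is $3k+6$ for $k$ even and $3k+5$ for $k$ odd.
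\item[(c)] A string of $k$ cliques on $n\in\{5,6,7\}$ vertices, in which consecutive cliques meet in an edge and the others are disjoint. Here $h(G)$ is $12k+2$, $14k+2$ and $20k+2$, respectively.
\end{enumerate}
\end{theorem}

The Hex family consists of the graphs in (b) that are \emph{thick}, meaning that their boundary edges span an isotropic subspace for (\ref{form}). We do not need this hypothesis. Hildum also treats graphs without 4-cliques and proves three reduction theorems \cite[Theorems 1.2 and 1.4--1.6]{Hil}. All four are cases of one statement.

\begin{theorem}\label{reduce}
Let $G$ be the RAAG of $\Gamma$. Let $\Gamma_1,\dots,\Gamma_k$ be edge-disjoint subgraphs such that each 4-clique of $\Gamma$ lies in one of them, and let $r$ be the number of edges lying in none of them. If their RAAGs $G_i$ are cohomologically minimal, then so is $G$, and $h(G)=\sum_i h(G_i)+2r$.
\end{theorem}

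As far as we know, the only earlier proofs are those of \cite{Hil}, where each family has its own argument. The Grid family is handled by finding pairs of dual 2-spheres, making them disjoint, and surgering them. The Hex family requires a case analysis of three kinds of 4-reduction, and the 5-cliques require explicit bases of radicals.

We obtain every upper bound in Theorem \ref{main} from Proposition \ref{tool}. Imposing a commutator relation normally adds 2 to $b_2$. The proposition lets each such relation carry a second relation at no further cost, provided that a certain graph is a forest. After that, the proof consists of commuting elements in a group and counting. For the Grid family, a zigzag forest replaces all of the sphere surgery. Parts (a) and (b) then follow from the same elementary lemma about paths, and the lower bound for 5-cliques follows from subadditivity of rank.

Several ingredients are borrowed. Proposition \ref{tool} extends the 4-reductions of Kirk and Livingston \cite{KL}. Gluing products of a circle with link exteriors is familiar from Fintushel and Stern \cite{FS}, and Lemma \ref{piece} is a variant of a calculation of Baldridge and Kirk \cite[Theorem 2]{BK}. The use of isotropic sets of edges, the words in Section \ref{faces}, and the manifolds for 6- and 7-cliques come from \cite{Hil}; those manifolds build on the examples for $\Z^6$ and $\Z^7$ in \cite{KL}. The proofs of Proposition \ref{lower} and Theorem \ref{reduce} are essentially Hildum's, and are included so that no result of \cite{Hil} is assumed.

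\section{The Hausmann--Weinberger invariant}

\subsection{Surgery on loops}
Let $F$ be the free group on a finite set $V$. The following standard construction is the only surgery we use.

\begin{lemma}\label{surgery}
Let $N$ be a closed, oriented 4-manifold with components $N_1,\dots,N_\kappa$. Let $\gamma_1,\dots,\gamma_\ell$ be based loops in these components, labeled by words $w_1,\dots,w_\ell\in F$. Then there is a closed, connected, oriented 4-manifold $M$, smooth if $N$ is, with
\begin{align*}
\pi_1(M)&=\bigl(F*\pi_1(N_1)*\dots*\pi_1(N_\kappa)\bigr)\big/\langle\!\langle \gamma_jw_j^{-1}\rangle\!\rangle,\\
\chi(M)&=2-2|V|+\chi(N)-2\kappa+2\ell .
\end{align*}
\end{lemma}

\begin{proof}
Take the connected sum of the $N_i$ with $|V|$ copies of $S^1\times S^3$, and perform surgery on disjoint circles representing the $\gamma_jw_j^{-1}$. Each surgery kills its circle and adds 2 to $\chi$. (In the topological case, work in the complement of a point, which is smoothable \cite[Section 8.2]{FQ}.)
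\end{proof}

If $\pi_1(M)$ is a RAAG with vertex set $V$, Poincar\'e duality gives $\chi(M)=2-2|V|+b_2(M)$. In that case the lemma says that
\begin{equation}\label{count}
b_2(M)=\chi(N)-2\kappa+2\ell .
\end{equation}

\subsection{The cohomological obstruction}

\begin{proof}[Proof of Proposition \ref{lower}]
Let $M$ be a closed, oriented 4-manifold with fundamental group $G$, and let $f\colon M\to K(G,1)$ be its classifying map. Put $t=\dim(\operatorname{Tors}H_1(G)\otimes\Z_2)$, which is zero for a RAAG. By universal coefficients and duality,
\[
\dim H^2(M;\Z_2)=b_2(M)+2t,\qquad d:=\dim H^2(G;\Z_2)\ge b_2(G)+t .
\]
Since $f$ is 2-connected, $f^*$ embeds $H^2(G;\Z_2)$ as a subspace $U$ of $H^2(M;\Z_2)$. The nonsingular intersection form restricts on $U$ to (\ref{form}) with $\alpha=f_*[M]$. Hence
\[
d-m_2(G)\le\dim(U\cap U^\perp)\le\dim U^\perp=b_2(M)+2t-d ,
\]
and so $b_2(M)\ge 2b_2(G)-m_2(G)$.
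\end{proof}

\section{Right-angled Artin groups}

From now on $G$ is the RAAG of a graph $\Gamma$ with vertex set $V$, and $F$ is the free group on $V$.

\subsection{Reading the form from the graph}
The cohomology ring of $G$ is the exterior algebra on $V$ modulo the products of non-adjacent vertices \cite[Theorem 3.2.4]{CD}. Thus the edges form a basis of $H^2(G;\Z_2)$, and the 4-cliques form a basis of $H_4(G;\Z_2)$. Call two edges \emph{opposite} if their endpoints are the four vertices of a 4-clique. The form (\ref{form}) pairs two opposite edges to the coefficient of their clique in $\alpha$, and pairs any other two edges to zero.

\begin{lemma}\label{estimates}
The number $\beta(G)$ is even and at least $b_2(G)$. If $L$ is a set of edges no two of which are opposite, then $\beta(G)\ge 2|L|$.
\end{lemma}

\begin{proof}
The matrix of (\ref{form}) is symmetric with zero diagonal over $\Z_2$, so the form is alternating and has even rank, at most $b_2(G)$. The rows indexed by $L$ are supported in the other $b_2(G)-|L|$ columns, so the rank is also at most $2(b_2(G)-|L|)$.
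\end{proof}

\subsection{Decomposing the graph}

\begin{proof}[Proof of Theorem \ref{reduce}]
The form (\ref{form}) is the orthogonal sum of forms for the $G_i$, which can be chosen independently, and a zero form of dimension $r$. So $\beta(G)=\sum_i h(G_i)+2r$.

Let $N$ be the disjoint union of manifolds realizing the $h(G_i)$ and one copy of $T^2\times S^2$ for each of the $r$ remaining edges. Label the standard generators of their fundamental groups by the corresponding vertices of $\Gamma$. Lemma \ref{surgery} gives a manifold with fundamental group $G$. In (\ref{count}), the $i$th manifold contributes $h(G_i)$ and each $T^2\times S^2$ contributes 2. Thus $h(G)\le\beta(G)$, and Proposition \ref{lower} gives equality.
\end{proof}

Taking $k=0$ shows that $h(G)=2b_2(G)$ when $H^4(G)=0$. Hildum's three reductions are the cases of a disjoint union of two graphs, a union of two graphs along a set of vertices that are pairwise non-adjacent in both, and the deletion of the edges that lie in no 4-clique.

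\section{A tool for 4-manifold constructions}

\subsection{The basic piece}
Take indices mod 3. In $T^3=\R^3/\Z^3$, with coordinates $x_1,x_2,x_3$, consider the three disjoint circles
\[
K_i=\{x_{i+1}=\tfrac13,\ x_{i+2}=-\tfrac13\}.
\]
Let $X$ be the product of $S^1$ with the complement of thin open tubular neighborhoods of the $K_i$. Its boundary consists of three 3-tori $\partial_iX=S^1\times K_i\times\mu_i$, where $\mu_i$ is a meridian of $K_i$ and $K_i$ is pushed off by translation. Base $X$ at the origin. Let $c$ be the loop given by the factor $S^1$, and let $a_1,a_2,a_3$ be the coordinate loops of $T^3$.

\begin{lemma}\label{piece}
There is an arc from the base point to $\partial_iX$ along which the first two factors of $\partial_iX$ represent $c$ and $a_i$. The meridian $\mu_i$ is freely homotopic in $X$ to $[a_{i+1},a_{i+2}]^{\pm1}$. The quotient of $\pi_1(X)$ by the three meridians is free abelian on $c,a_1,a_2,a_3$.
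\end{lemma}

\begin{proof}
The annulus $\{x_{i+1}=s,\ x_{i+2}=-s,\ 0\le s\le\frac13\}$ joins $a_i$ to $K_i$. It misses $K_{i+1}$, on which $x_{i+2}=\frac13$, and $K_{i+2}$, on which $x_{i+1}=-\frac13$. Take the arc $x_i=0$ in this annulus. Next, the torus $\{x_i=0\}$ meets $K_i$ once, transversely, and misses the other two circles. After it is punctured, it gives the required free homotopy. Finally, killing the meridians gives $\pi_1(T^4)$.
\end{proof}

\subsection{Forests of 4-tori}
We say that a pair of words, or an edge of $\Gamma$, \emph{commutes} in a quotient of $F$ if its two entries do.

\begin{defn}
A \emph{system} for $G$ consists of a finite family $P$ of \emph{pairs} $\{u,v\}$ and a finite family $B$ of \emph{blocks} $(c;a_1,a_2,a_3)$, with entries in $F$. For $i=1,2,3$, each block is \emph{attached} to one member of $P$ whose entries are $c$ and $a_i$, and we say that $\{a_{i+1},a_{i+2}\}$ \emph{faces} that member. We require that
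\begin{enumerate}
\item[(i)] the entries of each pair and of each block commute with one another in $G$;
\item[(ii)] the graph with vertex set $P\sqcup B$ and one edge for each attachment is a forest.
\end{enumerate}
A quotient of $F$ is \emph{admissible} if every $p\in P$ commutes in it, and the number of non-commuting pairs facing $p$, counted with multiplicity, is never exactly one. The system is \emph{complete} if every edge of $\Gamma$ commutes in every admissible quotient.
\end{defn}

\begin{prop}\label{tool}
If $G$ has a complete system, then $G$ is the fundamental group of a smooth, closed, oriented 4-manifold $M$ with $b_2(M)=2|P|$.
\end{prop}

\begin{proof}
For each block take a copy of $X$, with its four loops labeled by the entries of the block. For each $p\in P$ take $T^2\times\Sigma_p$, where $\Sigma_p$ is a 2-sphere with one hole for each attachment to $p$, and label the two circles of $T^2$ by the entries of $p$. For each attachment, glue $\partial_iX$ to the corresponding component of $T^2\times\partial\Sigma_p$ by a product map that matches the labeled circles and sends $\mu_i$ to the boundary circle of $\Sigma_p$. The result $N$ is closed and has $\chi(N)=0$. By (ii) it is orientable and has $\kappa=|P|-2|B|$ components.

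Join the arcs of Lemma \ref{piece} by arcs in the surfaces $\{\mathrm{pt}\}\times\Sigma_p$ to form a tree in each component, and use this tree as base point. The circles matched by a gluing are then equal as based loops, and we count them only once. If we grow a component from one of its pairs, we begin with two labeled loops and each block adds two more. So there are $\ell=2\kappa+2|B|$ labeled loops. Let $M$ be given by Lemma \ref{surgery}.

The image of $F$ in $\pi_1(M)$ is admissible. Indeed, $p$ commutes because it is carried by $T^2$. By Lemma \ref{piece}, a pair facing $p$ commutes exactly when the corresponding boundary circle of $\Sigma_p$ is null-homotopic in $M$. As $\Sigma_p$ is planar, if all but one of its boundary circles are null-homotopic, so is the last.

By completeness, $F\to\pi_1(M)$ factors through $G$. By (i), all the facing pairs then commute in $\pi_1(M)$, so all the meridians are trivial there. Modulo meridians, the group of each piece is free abelian on its labeled loops. Van Kampen's theorem therefore shows that $\pi_1(M)$ is $F$ modulo the commutators of entries within each pair and each block. These relations hold in $G$ by (i), so the map $G\to\pi_1(M)$ has an inverse. Finally, (\ref{count}) gives $b_2(M)=2\kappa+4|B|=2|P|$.
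\end{proof}

\begin{example}\label{basic}
Three kinds of component of the forest will recur.
\begin{enumerate}
\item A pair with no block attached imposes one commutator relation.
\item An \emph{isolated block} is attached to three pairs that belong to no other block. Its four entries commute in every admissible quotient. This is a 4-reduction in the sense of \cite{KL}.
\item A \emph{book} has a \emph{spine} $\{s,s'\}\in P$ and $m$ \emph{pages}. Each page $\{w,w'\}$ gives a block $(s;s',w,w')$, attached to the spine and to two new pairs. The book uses $2m+1$ pairs. In an admissible quotient the spine commutes, $s$ and $s'$ commute with both entries of every page, and if all pages but one commute then so does the last. This is the product of a torus with a surface of genus $m$.
\end{enumerate}
\end{example}

\section{The families of cohomologically minimal RAAGs}

By Propositions \ref{lower} and \ref{tool}, it suffices to find in each case a complete system with $2|P|\le\beta(G)$. In all the systems below, condition (i) is immediate from the graph.

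Parts (a) and (b) of Theorem \ref{main} use the following observation. Let $e_1,\dots,e_n$ be a path of edges of $\Gamma$, by which we mean a sequence in which consecutive edges are opposite. Suppose they are alternately \emph{marked} and unmarked. If $e_1$ and $e_n$ are both unmarked, call $e_1$ \emph{spare}. The number of marked or spare edges is then $\lceil n/2\rceil$, which is also the number of edges $e_i$ with $i$ odd.

\begin{lemma}\label{path}
Suppose that, in some quotient of $F$, the marked and spare edges of the path commute, and no marked edge has exactly one non-commuting neighbor on the path. Then all the $e_i$ commute.
\end{lemma}

\begin{proof}
Reverse the path if necessary, so that $e_1$ is marked or spare. Then $e_1$ commutes. Each later unmarked edge follows a marked edge whose other neighbor, if it has one, commutes by induction.
\end{proof}

\subsection{Grids of 4-cliques}

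\begin{proof}[Proof of Theorem \ref{main}(a)]
The 4-cliques of $\Gamma$ are the chosen squares. So opposition divides the edges into disjoint paths: the two diagonals of a square, the vertical sides in a maximal horizontal run of squares, and the horizontal sides in a maximal vertical run. Let $L$ consist of the odd-numbered edges of all these paths. By Lemma \ref{estimates}, $2|L|\le\beta(G)$.

Mark the vertical side $\{x\}\times[y,y+1]$ when $x+y$ is even, and the horizontal side $[x,x+1]\times\{y\}$ when $y$ is even. Each square has two marked sides, which meet at a corner $c$. Mark the diagonal through $c$ as well. The marks alternate along every path. Let $P$ consist of the marked and spare edges, so that $|P|=|L|$. Give each square the block formed by its four corners, with $c$ first, attached to its three marked edges.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
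\draw[gray] (0,-1) grid (6,1);
\draw[line width=2pt] (0,0)--(6,0);
\foreach \x in {0,2,4,6}{\draw[line width=2pt] (\x,0)--(\x,1);}
\foreach \x in {1,3,5}{\draw[line width=2pt] (\x,0)--(\x,-1);}
\draw[blue,dashed,thick] (-.3,.5)--(.5,.5)--(.5,-.5)--(1.5,-.5)--(1.5,.5)--(2.5,.5)--(2.5,-.5)--(3.5,-.5)--(3.5,.5)--(4.5,.5)--(4.5,-.5)--(5.5,-.5)--(5.5,.5)--(6.3,.5);
\end{tikzpicture}
\caption{The marked sides (bold) in two rows of squares, and the zigzag that crosses them. Diagonals are omitted.}
\label{zigzag}
\end{figure}

To check (ii), join two squares of the plane when they share a marked side. Each square is joined only to squares in the same band $2j-1\le y\le 2j+1$. Within a band, the two squares of each column are joined, and consecutive columns are joined exactly once, alternately in the upper and lower row. Thus each band is a single zigzag path (Figure \ref{zigzag}). A marked side lies in at most two squares and a diagonal in only one, so the graph of attachments has no cycle.

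The pairs facing a marked edge are precisely its neighbors on its path. By Lemma \ref{path}, the system is complete.
\end{proof}

\subsection{4-cliques in the triangular lattice}\label{faces}

Let $\mathcal T$ be the chosen set of triangles. A \emph{rhombus} will mean a union of two adjacent triangles of $\mathcal T$. The edges of $\Gamma$ are \emph{long}, of length $\sqrt3$, or \emph{short}, of length 1. A short edge is \emph{interior} if it lies in two triangles of $\mathcal T$, and a \emph{boundary} edge otherwise. Each rhombus has one long and one interior diagonal, so these two kinds of edge are equal in number.

\begin{proof}[Proof of Theorem \ref{main}(b)]
We first find the opposite edges. Every 4-clique contains a long edge $bd$, since four points in the plane cannot be mutually equidistant. Let $ac$ be the other diagonal of its rhombus. The lattice points at distance $1$ or $\sqrt3$ from both $b$ and $d$ are four consecutive points $a',a,c,c'$ of a line. Up to symmetry, the clique is therefore $abcd$ or $bdcc'$. The latter is a triangle of long edges together with its center $c$, and in that case all six triangles around $c$ belong to $\mathcal T$.

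It follows that a long edge is opposite only to interior edges, and that two boundary edges are opposite only when they are opposite sides of a rhombus. Opposition thus divides the boundary edges into paths. Each path runs along one strip of the lattice, and its edges belong alternately to upward and downward triangles. Let $L$ consist of the long edges and the odd-numbered edges of these paths. By Lemma \ref{estimates}, $2|L|\le\beta(G)$.

Mark the boundary edges of upward triangles. For each upward triangle $abc\in\mathcal T$, take an isolated block $(w;a,b,c)$, where $w$ is the product, in any order, of the third vertices of the adjacent triangles of $\mathcal T$. Add a pair for each spare edge. The blocks use three pairs for each upward triangle, that is, one for each interior or marked edge. Hence $|P|=|L|$.

In an admissible quotient, the sides of the upward triangles commute, so the interior and marked edges do. Let $bc$ be a marked side of the upward triangle $abc$. As $x$ runs over the factors of $w$, the edges $ax$ are the sides opposite to $bc$ in a rhombus. Since $a$ commutes with $w$, it cannot fail to commute with exactly one factor. Those edges $ax$ that are interior commute, and the others are the neighbors of $bc$ on its path. By Lemma \ref{path}, all short edges commute.

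Now let $ad$ be a long edge, with $abc$ the upward triangle of its rhombus. Then $d$ is a factor of $w$, and the other factors are joined to $a$ by short edges. Since $a$ commutes with $w$, it commutes with $d$. So the system is complete, and $h(G)=\beta(G)=2|L|$.

In the String family the only 4-cliques are the $k$ rhombi, and there are $k$ long edges. The boundary edges form one path of $k+1$ edges and, as $k\ge2$, two paths consisting of a single end edge. Hence $h(G)=2\bigl(k+2+\lceil (k+1)/2\rceil\bigr)$, which is the stated value.
\end{proof}

\subsection{Strings of larger cliques}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Let the cliques be $C_1,\dots,C_k$, and put $S_i=C_i\cap C_{i+1}$ for $0<i<k$. Choose edges $S_0\subset C_1$ and $S_k\subset C_k$ so that $S_0,\dots,S_k$ are disjoint. For $n=5,6,7$ the number of edges $b_2(G)$ is $9k+1$, $14k+1$ and $20k+1$, respectively.

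\emph{The case $n=5$.} Every nonzero element of $H_4(\Z^5;\Z_2)=\Lambda^4(\Z_2^5)$ is a product of four vectors. After a change of basis its form is that of a single 4-clique, and has rank 6. Any $\alpha\in H_4(G;\Z_2)$ is a sum of classes coming from the $k$ cliques, so its form has rank at most $6k$. Thus $\beta(G)\ge 12k+2$.

Delete from each $C_i$ one vertex of $S_{i-1}$, and take an isolated block on the remaining four vertices. These 4-cliques have no edge in common. Add a pair for each of the other $3k+1$ edges. This is a complete system with $|P|=6k+1$.

\emph{The case $n=6$.} Lemma \ref{estimates} gives $\beta(G)\ge14k+2$. Write $C_i=S_{i-1}\sqcup Y_i\sqcup S_i$. For $0\le i\le k$ take a book with spine $S_i$, whose pages are $Y_i$ and $S_{i-1}$ if $i>0$, and $Y_{i+1}$ if $i<k$. There are $k+1$ spines and $3k$ pages, so $|P|=7k+1$. By Example \ref{basic}, all edges other than the $Y_i$ commute in an admissible quotient. The books with spines $S_0,\dots,S_{k-1}$ then show in turn that $Y_1,\dots,Y_k$ commute.

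\emph{The case $n=7$.} Lemma \ref{estimates} gives $\beta(G)\ge20k+2$. Write $C_i=S_{i-1}\sqcup Y_i\sqcup S_i\sqcup\{q\}$ and, suppressing the index $i$, put
\[
S_{i-1}=\{p,z\},\qquad Y_i=\{y,y'\},\qquad S_i=\{s,s'\}.
\]
Use the same books as before, except that the page $S_{i-1}$ of the book with spine $S_i$ is replaced by $\{p,q\}$. For each $i$, add the isolated block $(q;z,sy,s'y')$. Now $|P|=10k+1$.

In an admissible quotient, the books show that $s$ and $s'$ commute with each other and with $y,y',p,q$, and that $p$ and $z$ commute with each other and with $y,y'$. The isolated block then shows that $q$ commutes with $z,y,y'$, that $z$ commutes with $s,s'$, and that $y$ commutes with $y'$. Only the edge $pq$ of $C_i$ remains. It commutes because all the other pages of its book do.
\end{proof}

\section{Concluding remarks}

The smooth and topological versions of $h$ differ for some groups \cite{ME}. They agree for the groups of Theorem \ref{main}, since Proposition \ref{tool} produces smooth manifolds.

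We have not settled Hildum's conjecture. Proposition \ref{tool} reduces it, for any given graph, to the algebraic problem of finding a complete system with $2|P|=\beta(G)$. We do not know whether such a system always exists.

\end{document}
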